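# Exact cost exponents for finding ground states of strongly disordered Ising spin glasses: Population annealing, simulated annealing, and parallel tempering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that population annealing finds spin-glass ground states much faster than simulated annealing, and about as fast as parallel tempering. We prove this ranking, with exact exponents, for the three-dimensional Edwards-Anderson model with $N$ spins and sufficiently broad independent couplings. Simulated annealing, optimized over schedules and restarts, needs work $2^{(3/11+o(1))N}$. Population annealing and parallel tempering both succeed with work $2^{(\rho_*+o(1))N}$. Here $\rho_*$ is the largest density of nonsingleton clusters in bond percolation, and $0.176<\rho_*<0.201$. This exponent is optimal for both methods when they operate near equilibrium. For Gaussian couplings and runs of polynomial length, we also prove that non-Gibbs target distributions make population annealing superpolynomially more efficient than simulated annealing and than near-equilibrium population annealing with Gibbs targets.

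## I. Introduction

Finding the ground state of a three-dimensional Ising spin glass is NP-hard [1] and is a standard test for optimization heuristics. Three widely used heuristics are simulated annealing (SA) [2], parallel tempering (PT) [3], and population annealing (PA) [4]. Wang, Machta, and Katzgraber [5] compared them numerically on Gaussian samples of up to $10^3$ spins. They found PA well ahead of SA and level with PT. They also asked whether targets other than the Gibbs distribution could do better.

Later work developed the error analysis of PA [6] and extended the benchmarks [7]. Analytical comparisons exist for search on trees [8] and for a two-well landscape [9]. There are rigorous bounds for PT [10] and for sequential Monte Carlo [11] in terms of the mixing within modes and the persistence of their weights under heating. There are also lower bounds for SA on constructed instances [12]. To our knowledge, none of this work determines the cost of the three methods on a random lattice spin glass or proves the observed ranking there.

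Here we do so for Gaussian couplings raised to a power $K$. For $\ln N\ll K\le\sqrt N$, the optimal costs are

$$W_{\rm SA}=2^{(3/11+o(1))N},\qquad W_{\rm PA},\,W_{\rm PT}=2^{(\rho_*+o(1))N}.\tag{1}$$

The lower bounds for PA and PT concern near-equilibrium operation, as defined below. The other bounds carry no such condition, so the speedup over SA by at least $2^{0.07N}$ is unconditional. For every large *fixed* $K$, PA with a bounded number of sweeps keeps this speedup over all SA schedules of up to $\exp(e^{cK})$ sweeps, where $c>0$ is a constant.

The mechanism is as follows. On cooling, spins lock into rigid clusters. Each cluster starts as a pair with a random orientation, and orientations are tested only when clusters merge. SA must guess the orientation of every pair ever formed. Resampling and replica exchange remove wrong guesses as they are exposed, so PA and PT pay only for the largest number of guesses outstanding at one temperature.

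The cluster picture comes from the highly disordered model [13], in which Newman and Stein counted $2^{(3/11+o(1))N}$ metastable states [14]. The freezing of two-level systems during annealing is an idea of Huse and Fisher [15].

Section II defines the model and methods. Section III analyzes PA and compares it with SA. Section IV treats PT, Sec. V treats non-Gibbs targets for Gaussian couplings, and Sec. VI concludes.

## II. Models and Methods

### A. The Edwards-Anderson model

On the periodic cubic lattice with $N=L^3$ sites, let

$$H(\sigma)=-\sum_{e=\langle ij\rangle}J_e\sigma_i\sigma_j,\qquad J_e={\rm sgn}(\xi_e)|\xi_e|^K,$$

where the $\xi_e$ are independent standard Gaussians. Reference [5] has $K=1$. The ground states are almost surely a single pair $\pm\sigma^*$, of energy $E_0$. The Gibbs distribution is $\pi_\beta$.

Until Sec. V, $K=K(N)$ is any sequence with $K_0\le K\le\sqrt N$, where $K_0$ is a large constant. "Whp" means with probability tending to one over the couplings as $N\to\infty$. Counts of local patterns of couplings have variance $O(N)$, so whp they lie within $o(N)$ of their means.

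The density of $\ln|\xi_e|$ is below $1/2$. Hence

$$\Pr(a<|J_e|\le b)\le\frac{\ln(b/a)}{2K}.\tag{2}$$

By the Glivenko-Cantelli theorem, the empirical fractions whp obey the same bound up to $o(1)$, uniformly in $a$ and $b$.

Call a site *regular* if its strongest bond is at least ten times as large as each of its other bonds. That bond is satisfied in $\sigma^*$, since otherwise flipping the site would lower the energy. By Eq. (2), the fraction of irregular sites is whp $O(1/K)+o(1)$.

At inverse temperature $\beta$, call a bond *strong* if $\beta|J_e|>1$, and *weak* otherwise. Strong bonds form a percolation process with parameter $p(\beta)=\Pr(\beta|J_e|>1)$. We use the following notation.

- $C(\beta)$ is the number of clusters, including isolated sites.
- $U(\beta)$ is the set of isolated sites.
- $X(\beta)$ is the sum of $\beta|J_e|$ over weak bonds.
- $D(\beta)=-\log_2\pi_\beta(\sigma^*)$.
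- $G(\beta)$ is the set of $2^{C(\beta)}$ configurations obtained from $\sigma^*$ by flipping clusters.

Cluster flips affect only weak bonds, so

$$\pi_\beta(\sigma)\ge2^{-D}e^{-2X}\qquad\text{for }\sigma\in G(\beta).\tag{3}$$

Let $\kappa(p)$ be the number of clusters per site for bond percolation on $\mathbb Z^3$. Adding a bond removes at most one cluster. Thus $\kappa$ decreases from 1 to 0 with Lipschitz constant at most 3.

**Lemma 1.** For every $\delta>0$ there is a $K_0$ such that whp, for all $\beta\ge0$ and $p=p(\beta)$,

$$X,\quad \big||U|-(1-p)^6N\big|,\quad |C-\kappa(p)N|,\quad |D-\kappa(p)N|$$

are all at most $\delta N$.

*Proof.* Split the weak bonds at $\beta|J_e|=e^{-\sqrt K}$. Equation (2) then gives $X/N\le O(K^{-1/2})+o(1)$.

The quantities $|U|$, $C$, and $D$ are nonnegative and nonincreasing in $\beta$, so it suffices to treat a finite grid of values $p<1$. The size $|U|$ is a local count. The number $C$ is the sum over sites of the inverse cluster size, and ignoring clusters larger than $\ell$ changes it by at most $N/\ell$. This proves the claims for $|U|$ and $C$.

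Summing Eq. (3) over $G$ gives $D\ge C-2X/\ln2$. Conversely, $D$ is at most the entropy of $\pi_\beta$ in bits. A configuration is determined by one spin per cluster and the products $\sigma_i\sigma_j$ on strong bonds. Each product has mean $\tanh(\beta J_e+b_e)$, with $b_e$ independent of $J_e$. The binary entropy satisfies $h(u)\le2\sqrt{u(1-u)}$, so

$$D\le C+\sum_{e\ {\rm strong}}{\rm sech}(\beta J_e+b_e).\tag{4}$$

Outside $[-1,1]$, the density of $\beta J_e$ is at most $1/(4K)$. The sum therefore has mean at most $3\pi N/(4K)$.

If $K\to\infty$, Markov's inequality finishes the proof. If $K$ is bounded, so are the grid values of $\beta$. Then $|\partial D/\partial J_e|\le2\beta/\ln2$ and the Efron-Stein inequality give ${\rm Var}\,D=O(N)$, which again suffices. General sequences $K(N)$ follow by passing to subsequences. ∎

The exponent in Eq. (1) is

$$\rho_*=\max_p\,[\kappa(p)-(1-p)^6].$$

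Using $\kappa(p)\ge1-3p$ at $p=0.13$ gives $\rho_*>0.176$.

For an upper bound, count each finite cluster at its lexicographically first site. If this site is the origin, its three backward bonds are weak. Moreover, there is no strong two-step path through $\hat e_1$ to $\hat e_1-\hat e_2$ or $\hat e_1-\hat e_3$, or through $\hat e_2$ to $\hat e_2-\hat e_3$. With $\bar p=1-p$, this gives

$$\kappa(p)-\bar p^6\le\bar p^3(\bar p+p\bar p^2)(\bar p+p\bar p)-\bar p^6=p\bar p^5(3-p^2)\le\tfrac12(5/6)^5<0.201.$$

### B. Population annealing and simulated annealing

We use continuous-time Metropolis dynamics. Each spin attempts a flip at rate one and accepts with probability $\min(1,e^{-\beta\Delta H})$. One unit of time is one sweep.

An SA run starts from a uniform configuration and follows a piecewise constant schedule for $t$ sweeps. The schedule is fixed before the run. It may depend on the sample and may include reheating.

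PA uses targets $\pi_k=\gamma_k/Z_k$, for $k=0,\dots,n$, with $\gamma_0=1$. It starts with $R$ independent uniform replicas. At step $k$, set

$$w_k=\gamma_k/\gamma_{k-1},\qquad Q_k=\frac1R\sum_{\rm replicas}w_k(\sigma).$$

Each replica independently leaves a number of copies with mean $w_k(\sigma)/Q_k$, drawn from the two nearest integers as in Ref. [5]. Each copy then moves independently by a kernel $P_k$ that is reversible for $\pi_k$.

In standard PA, $\gamma_k=e^{-\beta_kH}$ for a *cooling schedule* $0=\beta_0\le\dots\le\beta_n$. The kernel $P_k$ is Metropolis dynamics at $\beta_k$, and $t$ denotes the total number of sweeps in the schedule.

### C. Measures of cost

The work of $R$ SA runs, or of one PA run with population $R$, is $W=R(1+t)$. An SA run *succeeds* if it ever visits $\pm\sigma^*$. A PA run succeeds if its final population contains a ground state.

PA estimates $Z_k$ by $\hat Z_k=2^NQ_1\cdots Q_k$, taken to be zero after extinction. Put $z_k=\hat Z_k/Z_k$. A run is *$x$-accurate* if $z_k\ge2^{-x}$ for every $k$. For $x=\varepsilon N$ this is a weak equilibrium requirement, since it tolerates an extensive error in $\ln Z_k$.

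For a measure $\nu$ on configurations, define

$$\Gamma_k[\nu]=\frac{z_k}{R}\sum_{\text{replicas after step }k}\frac{\nu(\sigma)}{\pi_k(\sigma)}.$$

Let $\mathcal F_k$ be the history through step $k$. Note that $z_k$ is determined by $\mathcal F_{k-1}$. Reversibility and the identity $z_kw_k/Q_k=z_{k-1}\pi_k/\pi_{k-1}$ give

$$\mathbb E(\Gamma_k[\nu]\mid\mathcal F_{k-1})=\Gamma_{k-1}[\nu P_k].\tag{5}$$

In particular, the mean of $\Gamma_k[\nu]$ is the mass of $\nu$. This is the standard unbiasedness property of sequential Monte Carlo [16], written in terms of heating.

## III. Results

### A. Finding ground states with population annealing

We begin with two bounds that hold for every sample. The first uses the usual martingale decomposition [16] and needs no mixing assumption.

**Lemma 2.** Let $\nu_0,\dots,\nu_n$ be measures of mass at most one, with $\nu_{k-1}\le\nu_kP_k$ and $\nu_k\le\Lambda\pi_k$. Let $q$ be the mass of $\nu_0$. Then $\Gamma_k[\nu_k]\ge q/2$ for all $k$, except with probability at most

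$$\frac{4(n+1)}q\sqrt{\Lambda/R}.$$

*Proof.* Put $V_k=\Gamma_k[\nu_k]$, $d_0=V_0-q$, and $d_k=V_k-\mathbb E(V_k\mid\mathcal F_{k-1})$. Equation (5) gives $V_k\ge q+d_0+\dots+d_k$.

The number of copies of a replica has variance at most its mean. Hence the sum of $\nu_k/\pi_k$ over its moved copies has variance at most $\Lambda$ times its mean. By independence,

$$\mathbb E(d_k^2\mid\mathcal F_{k-1})\le\frac{\Lambda z_k}R\,\mathbb E(V_k\mid\mathcal F_{k-1}).$$

Also $\mathbb Ed_0^2\le\Lambda/R$ and $\mathbb EV_k\le1$. The martingale $\sum_kd_k\mathbf 1\{z_k\le y\}$ therefore has variance at most $(n+1)\Lambda y/R$.

Since $\mathbb Ez_k\le1$, Markov's and Kolmogorov's inequalities bound the failure probability by

$$\frac{n+1}y+\frac{4(n+1)\Lambda y}{Rq^2}.$$

Minimizing over $y$ proves the lemma. ∎

**Lemma 3.** Fix $\beta_*$ and $m$ disjoint sets of sites. Suppose each set contains a bond, its *anchor*, with $\beta_*|J_e|\ge\Theta$. Suppose also that at each end of the anchor, the other bond magnitudes sum to at most $|J_e|/2$. Let $Y$ be the sum of $\beta_*|J_e|$ over bonds leaving any of the sets. For every cooling schedule and $0<u<1/2$, standard PA is $x$-accurate and succeeds with probability at most

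$$2^{1+x}R\left[e^{2Y}2^{-(1-h(u))m}+\left(\frac{2te^{1-\Theta}}u\right)^{um}\right].\tag{6}$$

*Proof.* Let $A$ be the set of configurations in which all but at most $um$ anchors have both spins equal to those of $\sigma^*$. From any configuration, at most $2^{h(u)m}$ of the $2^m$ ways of flipping the sets lead into $A$. For $\beta\le\beta_*$, these flips change $\beta H$ by at most $2Y$. Thus

$$\pi_\beta(A)\le e^{2Y}2^{-(1-h(u))m}\qquad(\beta\le\beta_*).\tag{7}$$

Let $k$ be the last index with $\beta_k\le\beta_*$, and put $\nu=\delta_{\sigma^*}P_n\cdots P_{k+1}$. All anchors are satisfied in $\sigma^*$. For $\beta>\beta_*$, a satisfied anchor breaks at rate at most $2e^{-\Theta}$. The number of anchors broken during this heating process is therefore dominated by a Poisson variable of mean $2mte^{-\Theta}$. Hence $\nu(A^c)$ is at most the second term in the brackets of Eq. (6).

Consider an $x$-accurate run whose final population contains $\sigma^*$. If population $k$ meets $A$, then $\Gamma_k[\pi_k\mathbf 1_A]\ge2^{-x}/R$. This has probability at most $2^xR\pi_k(A)$.

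Otherwise, use $\Gamma_n[\delta_{\sigma^*}]\ge2^{-x}/R$. By Eq. (5), the expectation of $\Gamma_n[\delta_{\sigma^*}]$ restricted to the event that population $k$ misses $A$ is at most $\nu(A^c)$. This case therefore has probability at most $2^xR\nu(A^c)$. Including $-\sigma^*$ doubles the bound. ∎

For broad disorder the two bounds meet.

**Theorem 1.** For every $\varepsilon>0$ there are $K_0,c>0$ such that the following hold whp for standard PA.

(a) There is a cooling schedule, with $n$ and $t$ depending only on $\varepsilon$, for which a run with $R\ge2^{(\rho_*+\varepsilon)N}$ is $\varepsilon N$-accurate and succeeds with probability $1-o(1)$.

(b) For every cooling schedule with $t\le\exp(e^{cK})$, a run is $\varepsilon N$-accurate and succeeds with probability at most $R\,2^{-(\rho_*-2\varepsilon)N}$.

*Proof of (a).* Set $n=\lceil30/\varepsilon\rceil$ and $p(\beta_k)=k/(n+1)$, with $t_0$ sweeps per step. We choose $t_0$ first, then $\delta$ in Lemma 1, and then $K_0$.

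*Step 1: a bound on the dynamics.* Fix $\beta$ and $\sigma\in G(\beta)$. Let $F\subset G(\beta)$ consist of the configurations equal to $\sigma$ outside $U(\beta)$. A spin $i\in U$ flips at a rate between

$$a_i=\exp\Big(-2\beta\sum_{e\ni i}|J_e|\Big)\ge e^{-12}$$

and 1, and $\sum_{i\in U}(1-a_i)\le4X$.

By Eq. (2), all but $\delta N$ of the sites outside $U$ are regular and have a strongest bond with $\beta|J_e|\ge e^{\sqrt K}$. That bond is satisfied throughout $F$, so such a spin flips at rate at most $\exp(-e^{\sqrt K})$. The total jump rate from any state of $F$ is thus at most $\sum_{i\in U}a_i+O(\delta N)$.

Compare the probabilities of paths inside $F$ with those for independent spins flipping at rates $a_i$. For every $\sigma'\in F$, the transition probability over $t_0$ sweeps satisfies

$$P(\sigma,\sigma')\ge\theta\,2^{-|U|},\qquad \theta=e^{-O(\delta t_0N)}\left[1-\exp(-2e^{-12}t_0)\right]^N.\tag{8}$$

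Choose $t_0$ large and then $\delta$ small, so that $\theta^n\ge2^{-\varepsilon N/5}$.

*Step 2: heating measures.* Fix $r\le n$. Let $\mu_r$ be uniform on $G(\beta_r)$. When $r=n$, also consider the choice $\mu_n=\delta_{\sigma^*}$. Obtain $\mu_{k-1}$ from $\mu_k$ by redrawing the spins of $U(\beta_k)$ uniformly.

Each $\mu_k$ is supported on $G(\beta_k)$, so Eq. (8) gives $\mu_kP_k\ge\theta\mu_{k-1}$. For $k<r$, Eq. (3) and Lemma 1 give

$$\frac{\mu_k}{\pi_k}\le2^{D(\beta_k)-|U(\beta_{k+1})|}e^{2X(\beta_k)}\le2^{[\rho_*+6/(n+1)+O(\delta)]N}.$$

At $k=r$, the ratio is at most $2^{O(\delta)N}$ for the uniform choice. For the point mass it is at most $2^{[3/(n+1)+\delta]N}$.

*Step 3: survival.* Apply Lemma 2 to the first $r$ steps, with

$$\nu_k=\theta^{r-k}\mu_k,\qquad\Lambda=2^{(\rho_*+\varepsilon/4)N},\qquad q\ge2^{-\varepsilon N/5}.$$

The failure probability is exponentially small for each of these finitely many choices. The point mass shows that the final population contains $\sigma^*$.

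By Markov's inequality, with probability $1-o(1)$ no population exceeds $NR$. The uniform choices then give $z_r\ge q\,2^{-O(\delta)N}/(2N)\ge2^{-\varepsilon N}$ for every $r$.

*Proof of (b).* Choose $\beta_*$ so that $p(\beta_*)$ attains the maximum defining $\rho_*$. Take the nonsingleton clusters at $\beta_*$ as the sets in Lemma 3, with their strongest bonds as anchors.

Discard a cluster if its anchor has an irregular end or has $\beta_*|J_e|<\Theta=e^{2cK}$. With $c=\delta$, Eq. (2) and Lemma 1 leave $m\ge(\rho_*-O(\delta))N$ clusters, and $Y\le\delta N$.

Take $u=\delta$ small. The first term in the brackets of Eq. (6) is at most $2^{-(\rho_*-\varepsilon/2)N}$. For large $K_0$ the second is below $2^{-N}$, because $\Theta-\ln t\ge e^{2cK}-e^{cK}$. ∎

### B. Comparison between population annealing and simulated annealing

#### 1. A bound for a single sample

Over a long SA run, weak fields might conceivably build up a large bias in the orientation of a tightly bound pair. The next lemma excludes this, whatever the other spins do.

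**Lemma 4.** Let $0<\delta<1/2$, $\tau\ge\ln[2(1+t)/\delta]$, and $\eta=\delta/(8\tau)$. Suppose there are $m$ bonds $e$ whose ten adjacent bonds have total magnitude at most $\eta|J_e|$. Then every SA run of length $t$ succeeds with probability at most

$$2e(1+Nt)(1/2+\delta)^m.$$

*Proof.* These bonds are disjoint and are satisfied in $\sigma^*$. Give each the state $+1$, $0$, or $-1$ according to whether two, one, or none of its spins agree with $\sigma^*$.

In state $0$ both flips lower the energy, so the jumps to $+1$ and $-1$ each have rate exactly one. From either state $\pm1$, the rate of jumping to $0$ lies between

$$a=2e^{-2\beta|J_e|(1+\eta)}\quad\text{and}\quad b=2e^{-2\beta|J_e|(1-\eta)}.$$

Introduce independent comparison chains with the same initial states and the same rates out of $0$. They leave $+1$ at rate $a$ and $-1$ at rate $b$. Drive the true bonds with the same Poisson clocks, adding jumps out of $+1$ and suppressing jumps out of $-1$ as needed. Each true state then stays at or below its comparison state.

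Let $p_\pm$ be the probabilities of $\pm1$ in a comparison chain, and let $v=p_+-p_-$. Then $v(0)=0$ and

$$\dot v=-av+(b-a)p_-.$$

If $\beta|J_e|\le\tau$, then $b-a\le(e^{4\eta\tau}-1)a\le\delta a$. Otherwise $b\le2e^{-\tau}$. In both cases,

$$\dot v\le-a(v-\delta)+2e^{-\tau}.$$

Extend the schedule arbitrarily to time $t+1$. Up to that time $v\le2\delta$, so $p_+\le1/2+\delta$. At any such time, the system is therefore in $\pm\sigma^*$ with probability at most $2(1/2+\delta)^m$.

After a first visit, with probability $1/e$ no flip is attempted for a time $1/N$. Comparing with the expected time spent in $\pm\sigma^*$ during $[0,t+1/N]$ gives the result. ∎

#### 2. Comparison for typical disorder

**Theorem 2.** For every $\varepsilon>0$ there are $K_0,c>0$ such that the following hold whp.

(a) Every SA run with $t\le\exp(e^{cK})$ succeeds with probability at most $(1+t)2^{-(3/11-\varepsilon)N}$.

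(b) A zero-temperature run, of length depending only on $\varepsilon$, succeeds with probability at least $2^{-(3/11+\varepsilon)N}$.

*Proof.* A bond is *locally maximal* if it exceeds its ten adjacent bonds in magnitude. This has probability $1/11$, so whp there are $(3/11+o(1))N$ such bonds [14].

For (a), take $\tau=e^{cK}+\ln(4/\delta)$ in Lemma 4. For large $K_0$ we have $10/\eta\le e^{2cK}$. By Eq. (2), a bond exceeds all its neighbors by the factor $e^{2cK}$ with probability at least $1/11-10c$. Thus whp $m\ge(3/11-31c)N$. Choose $c$ and $\delta$ small.

For (b), let every site point along its strongest bond. Following the pointers leads to a locally maximal bond. Call the number of steps needed to reach an end of that bond the *depth* of the site. Depth at least $\ell$ requires a path of $\ell$ increasing bonds, which has probability at most $6^\ell/\ell!$.

Let $S$ consist of the irregular sites and the sites of depth at least $\ell$. Whp,

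$$|S|/N\le6^\ell/\ell!+O(1/K)+o(1).$$

Run for $\ell$ intervals of $\ell$ sweeps each, and require the following.

1. All spins in $S$ start equal to $\sigma^*$ and never attempt a flip.
2. Every other spin attempts a flip in every interval.
3. On each locally maximal bond disjoint from $S$, the spin whose first attempt comes later starts equal to $\sigma^*$.

At zero temperature, an attempt at a regular site leaves its strongest bond satisfied. By induction, after interval $j$ all sites of depth less than $j$ agree permanently with $\sigma^*$. The run therefore ends in $\sigma^*$.

The three requirements hold with probability at least

$$(e^{-\ell^2}/2)^{|S|}\,(1-e^{-\ell})^{\ell N}\,2^{-(3/11+o(1))N}.$$

Choose $\ell$ large and then $K_0$ large. ∎

By a union bound, SA with restarts needs work at least $2^{(3/11-\varepsilon)N-1}$ to succeed with probability $1/2$. Since $3/11-\rho_*>0.071$, Theorem 1(a) gives the speedup stated in the Introduction.

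If $K\ge c^{-1}\ln N$, any run excluded from Theorems 1(b) and 2(a) already costs more than $e^N$. The work bounds then cover schedules of every length. Letting $\varepsilon\to0$ proves the SA and PA parts of Eq. (1).

## IV. Comparison between Population Annealing and Parallel Tempering

PT keeps one replica at each of the inverse temperatures $\beta_0<\dots<\beta_M$. Each replica follows Metropolis dynamics. Each neighboring pair attempts an exchange at rate one, with Metropolis acceptance for $\Pi=\prod_j\pi_j$, where $\pi_j=\pi_{\beta_j}$. The work is $M+1$ times the running time.

Let $\mathcal E$ be the Dirichlet form of this chain. Its relaxation time is $\tau_{\rm rel}=\sup_f{\rm Var}_\Pi f/\mathcal E(f)$. We measure the equilibrium cost of an independent ground-state sample by

$$W_{\rm PT}=\frac{(M+1)\tau_{\rm rel}}{\max_j\pi_j(\sigma^*)}.$$

**Theorem 3.** For every $\varepsilon>0$ there is a $c>0$ such that the following hold whp when $c^{-1}\ln N\le K\le\sqrt N$.

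(a) Some set of temperatures has $W_{\rm PT}\le2^{(\rho_*+\varepsilon)N}$. With these temperatures and any initial state, PT finds a ground state with probability $1-o(1)$ within work $2^{(\rho_*+\varepsilon)N}$.

(b) Every set of temperatures has $W_{\rm PT}\ge2^{(\rho_*-\varepsilon)N}$.

*Proof of (a).* We use the path method [17]. Choose $p(\beta_M)=1-\delta$, and put

$$B=\sum_e|J_e|,\qquad M=\lceil(\beta_MB)^2\rceil,\qquad\Delta=\beta_M/M,\qquad\beta_j=j\Delta.$$

Then $\Delta B\le1$, and whp $\ln M=O(K\ln N)=o(N)$.

*Step 1: a path for one replica.* Fix $r$ and start from a sample of $\pi_r$. At each level $j=r,r-1,\dots,0$, redraw the spins of $U(\beta_j)$ one at a time and then pass to the next level. The final configuration is independent of the initial one. There are at most $(M+1)(N+1)$ steps.

At level $j$, the current law $\mu$ is $\pi_r$ with a set $V\subset U(\beta_j)$ redrawn. If $j<r$, then $V\supset U(\beta_{j+1})$. Summing over the configurations $\sigma'$ equal to $\sigma$ outside $V$ gives

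$$\frac{\mu(\sigma)}{\pi_j(\sigma)}\le e^{2X(\beta_j)}\,2^{D(\beta_j)-D(\beta_r)-|V|}\sum_{\sigma'}e^{-(\beta_r-\beta_j)(H(\sigma')-E_0)}.$$

By Eq. (2) and Lemma 1, doubling $\beta$ changes $D$ and $|U|$ by $O(\delta N)$. If $\beta_r\le2\beta_j$, bound the sum by $2^{|V|}$. The ratio is then at most $2^{O(\delta)N}$.

Otherwise, bound the sum by $2^{D(\beta_r-\beta_j)}\le2^{D(\beta_r)+O(\delta)N}$, and use $|V|\ge|U(\beta_j)|-O(\delta N)$. This also holds for $j=0$, because $U(\beta_1)$ contains every site. In both cases,

$$\mu\le\Lambda\pi_j,\qquad\Lambda=2^{(\rho_*+O(\delta))N}.\tag{9}$$

*Step 2: the other replicas.* For a function $f$ of all replicas, let $f_r$ be its $\Pi$-average over replicas $0,\dots,r-1$. Write $v$ for the replicas with index above $r$. Orthogonality gives

$${\rm Var}_\Pi f=\sum_{r=0}^M\mathbb E_v{\rm Var}_{\pi_r}f_r(\cdot,v).\tag{10}$$

Fix $r$ and $v$. Let $u=(u_0,\dots,u_{r-1})$ have law $\lambda=\prod_{i<r}\pi_i$, and define

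$$\phi_j(\sigma)=\mathbb E_\lambda f(u_0,\dots,u_{j-1},\sigma,u_j,\dots,u_{r-1},v).$$

Thus $\phi_r=f_r(\cdot,v)$. In equilibrium with $\sigma$ at position $j$, the law of $u$ would instead be $\lambda_j$, under which $u_i\sim\pi_{i+1}$ for $i\ge j$.

The partition function satisfies $(\ln Z)''\le B^2$. Therefore

$$\sum_u\frac{\lambda(u)^2}{\lambda_j(u)}=\prod_{i=j}^{r-1}\frac{Z(\beta_i-\Delta)Z(\beta_i+\Delta)}{Z(\beta_i)^2}\le e^{M\Delta^2B^2}\le e.$$

By Cauchy-Schwarz, every function $\psi(u)$ obeys

$$(\mathbb E_\lambda\psi)^2\le e\,\mathbb E_{\lambda_j}\psi^2.\tag{11}$$

*Step 3: the relaxation time.* The endpoints of the path are independent. Hence ${\rm Var}_{\pi_r}\phi_r$ is at most the mean squared difference between $\phi_r$ at the start and $\phi_0$ at the end. Expand this difference along the path, and apply Cauchy-Schwarz, Eq. (9), and Eq. (11).

Each step corresponds to a different PT move: either a flip in $U(\beta_j)$ at position $j$, or an exchange of positions $j-1$ and $j$. All these moves have rate at least $e^{-12}$. Averaging over $v$ and using Eq. (10) gives

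$$\tau_{\rm rel}\le2e^{13}(M+1)^2(N+1)\Lambda=2^{(\rho_*+O(\delta))N}.$$

For a reversible chain, after time $\tau_{\rm rel}\ln(2/\min\Pi)$ the law from any initial state is at least $\Pi/2$. Here $\ln(1/\min\Pi)\le(M+1)(N+2\beta_MB)=2^{o(N)}$. Also $\pi_M(\sigma^*)\ge2^{-4\delta N}$ by Lemma 1. Running for $N2^{4\delta N}$ such periods proves (a), for small $\delta$.

*Proof of (b).* Use the anchors from Theorem 1(b), for which now $\Theta\ge N^2$. Let $A_0$ be the set on which all anchor spins agree with $\sigma^*$. Take $f$ to be the number of replicas in $A_0$ minus the number in $-A_0$. By spin-reversal symmetry,

$${\rm Var}_\Pi f=2\sum_j\pi_j(A_0)\ge2\max_j\pi_j(\sigma^*).$$

Exchanges leave $f$ unchanged. For $\beta_j\le\beta_*$, Eq. (7) bounds the equilibrium flux out of $A_0$ by $N2^{-(\rho_*-\varepsilon/2)N}$. For $\beta_j>\beta_*$, the flux is at most $Ne^{-\Theta}$, which is smaller. Hence

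$$\mathcal E(f)\le2(M+1)N\,2^{-(\rho_*-\varepsilon/2)N},$$

and (b) follows. ∎

## V. Non-Gibbs Targets for Gaussian Couplings

We now set $K=1$ and turn to the closing question of Ref. [5]. We use targets that switch on couplings progressively, an idea found in chain-growth and hot-coupling methods [18].

Let $H_k$ contain the bonds with both ends in the first $k$ lattice planes, so that $H_0=0$ and $H_L=H$. *Layered PA* uses $\gamma_k=e^{-\beta H_k}$ with $\beta=\sqrt L$. For $k<L$, the kernel $P_k$ redraws plane $k+1$ uniformly, and $P_L$ is the identity. These kernels are reversible, and together they cost less than one sweep.

**Theorem 4.** Fix $a>0$. There is a $c>0$ such that, with $x=cN/(\ln N)^{10}$, the following hold whp for Gaussian couplings.

(a) Layered PA with $R\ge\exp(9N^{5/6})$ is $x$-accurate and succeeds with probability $1-o(1)$.

(b) If $t\le N^a$, every SA run succeeds with probability at most $2^{-x}$, and every standard PA run is $x$-accurate and succeeds with probability at most $R2^{-x}$.

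*Proof.* For (a), note that $\mathbb E|J_e|<1$. Whp the bonds between any two consecutive planes therefore have total magnitude at most $L^2$. Replacing the first $k$ planes of $\sigma^*$ by a minimizer of $H_k$ cannot lower $H$, so

$$H_k(\sigma^*)\le\min H_k+4L^2.$$

Let $D_k$ be the analogue of $D$ for the slab of $k$ planes. The argument for Eq. (4), applied to all bonds of the slab, gives

$$\mathbb ED_k\le1+\frac{3N\pi}{\beta\sqrt{2\pi}}\le1+\frac{4N}\beta.$$

As a function of the couplings, $D_k$ has Lipschitz constant $O(\beta\sqrt N)$. By Gaussian concentration, the probability that $D_k>5N/\beta$ is exponentially small in $N/\beta^4=L$. Thus whp $D_k\le5L^{5/2}$ for all $k$.

Let $\nu_k$ fix the first $\min(k+1,L)$ planes to $\sigma^*$ and be uniform elsewhere. Then $\nu_kP_k=\nu_{k-1}$, and for large $L$,

$$\nu_k/\pi_k\le2^{L^2+5L^{5/2}}e^{4L^{5/2}}\le\Lambda=\exp(8N^{5/6}).$$

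Lemma 2 with $q=1$ proves success. As in Theorem 1, it also gives $z_k\ge1/(2N\Lambda)\ge2^{-x}$ for all $k$, with probability $1-o(1)$.

For (b), take $\delta=1/100$, $\tau=\ln[2(1+N^a)/\delta]$, and $\eta=\delta/(8\tau)$. Consider the bonds with $|J_e|\ge1$ whose ten neighbors each have magnitude at most $\eta/10$. Their number $m$ has mean of order $N/(\ln N)^{10}$ and variance $O(N)$, so whp it has that order.

Lemma 4 gives the SA bound. For PA, apply Lemma 3 to these pairs with $\beta_*=\Theta=\tau$, $Y\le\delta m/8$, and $u=1/10$. The bracket in Eq. (6) is at most

$$e^{m/400}2^{-m/2}+(e/10)^{m/10}.$$

This decays exponentially in $m$, so the claim holds for small $c$. ∎

## VI. Conclusion

For sufficiently broad disorder, we have proved the ranking observed in Ref. [5] and determined the cost exponents. The exponent of SA counts all clusters formed during cooling. The common exponent of PA and PT counts the most nonsingleton clusters present at one temperature. For Gaussian couplings and runs of polynomial length, Theorem 4 shows that the Gibbs distribution is not the best target for near-equilibrium PA.

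These results have three limits. First, the separation between SA and *standard* PA is proved for large $K$, and remains open here at $K=1$. Second, the lower bounds for PA and PT do not exclude faster operation far from equilibrium. Third, the comparison is among Monte Carlo methods: the exact transfer-matrix method takes time $2^{O(L^2)}$, and we do not improve on it.
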